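# Compiling Dependent Types With Continuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conversion to continuation-passing style (CPS) preserves simple types, but its usual typing breaks down for dependent types. Known repairs restrict the source language or extend the target with new rules. We prove that the ordinary call-by-value CPS-translation preserves all the types of intensional Martin-Löf type theory, with universes, W-types and large eliminations. The target is that same theory, with some arguments marked as erased. The proof follows the decomposition of the translation through the *value-filling style* (VFS) of Espírito Santo and Mendes. We type VFS by a first-order sequent calculus, in which source terms are indices and no cut is dependent, and we interpret its atoms by means of decorated universes. The same argument types the conversion to administrative normal form, without equality reflection. Typing in the target is sound, also after linking with foreign code. For numerical functions it is moreover complete: every untyped CPS function that the theory proves to compute a source function has the type of its compiled code.

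## 1 Introduction

A compiler can make the order of evaluation explicit by passing continuations or by naming intermediate results. The two targets, continuation-passing style (CPS) and administrative normal form (ANF), are known to be essentially the same [13, 26]. Espírito Santo and Mendes [12] explained this fact in proof theory. They factor the CPS-translation in two stages. The first leaves types alone and reaches the *value-filling style* (VFS), a fragment of the sequent calculus LJQ [11]. The second is a negative translation, which inserts the double negations.

Their aim is to found intermediate languages on proof theory, and their types are simple. Does this foundation extend to dependent types, where a type is a full specification and a compiler has most reason to preserve it? The difficulty shows in one line. If $a:\Sigma z{:}A.B$, the translation of $\pi_2a$ is $\lambda k.\overline a\,(\lambda x.k(\pi_2x))$. Here $k$ expects an element of $B[\pi_1a/z]$ and receives one of $B[\pi_1x/z]$. The double negation has forgotten that $x$ is the value of $a$.

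Barthe and Uustalu [3] observed this failure, and proved that a class of typed CPS-translations cannot handle dependent case analysis. Bowman et al. [7] recovered type preservation for the Calculus of Constructions with $\Sigma$-types, using impredicativity and adding a typing rule and an equation to the target. For ANF, Koronkevich et al. [17] handle universes and dependent case analysis, but their target is extensional, so its type checking is undecidable. Monnier and Haguenauer [23] compile the Calculus of Constructions to a dedicated language with singleton types. To our knowledge, no CPS- or ANF-translation was known to take the whole of Martin-Löf type theory to an ordinary intensional type theory.

We obtain such translations by combining singleton types with the two stages of [12]. An atom $\langle a:A\rangle$ is read "this value represents $a$". Over such atoms, every dependent elimination becomes a non-dependent rule of first-order LJQ, and the VFS-translation is typed as easily as in the simple case. The negative translation must then define the atoms inside type theory, although $A$ may be a variable or the result of a computation. For this we let every type carry its own representation predicate. The results are as follows (see Fig. 1).

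- The CPS-translation preserves types, for an arbitrary fixed answer type (Corollary 1). So does the ANF-translation (Theorem 5). No axiom or equation is added to the type theory.
- A compiled program, linked with any well-typed code, terminates with the specified result (Corollary 2).
- Every untyped CPS function that provably computes a source function $g:\mathbb N\to\mathbb N$ has the type of the compiled $g$ (Corollary 3). At this interface, then, later passes of a compiler need no type system of their own: a proof of their correctness in the theory yields a typing.

$$
\begin{array}{ccccccc}
\mathsf{TT}&\xrightarrow{\ \text{extraction}\ }&\lambda\mathsf C&\xrightarrow{\ \text{VFS-translation}\ }&VFS&\xrightarrow{\ \text{negative translation}\ }&CPS\\
&&&&\downarrow&&\\
&&&&ANF&&
\end{array}
$$

*Figure 1. VFS is typed in first-order LJQ. CPS and ANF are typed in the source theory* $\mathsf{TT}$.

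**Plan of the paper.** Section 2 fixes the source and the target. Sections 3 and 4 type the two stages of the translation. Section 5 proves completeness, and Section 6 returns to direct style. Section 7 concludes. The proofs are in Appendix A.

## 2 Background

**Type theory.** $\mathsf{TT}$ is intensional Martin-Löf type theory with non-cumulative universes $U_i:U_{i+1}$ à la Russell. Its types are:

- $\Pi$-, $\Sigma$- and $\mathsf W$-types, at the maximum of the levels of their components;
- sums $A_1+A_2$ of types of equal level, and identity types $\mathsf{Id}_A(a,b)$;
- a unit type $1$ at each level, and $0,\mathbb N:U_0$.

Besides application and projections, there are the dependent eliminators $\mathsf{case}$, $\mathsf{rec}$, $\mathsf{wrec}$, $\mathsf J$ (based path induction), and those of $1$ and $0$. Their motives lie in any universe. Conversion $\equiv$ is generated by the $\beta$-rules. Terms are fully annotated with types, motives and levels, which we do not print. Each typing rule has among its premisses the well-formedness of the types it mentions.

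We take as known that reduction is confluent, preserves types, and is strongly normalizing on typed terms [14, 20]. Hence type checking is decidable, and a closed normal term of an inductive or identity type begins with a constructor. Our type preservation theorems do not use normalization. They also hold for the *impredicative variant* of $\mathsf{TT}$, in which every $\Pi$-type with codomain in $U_0$ is in $U_0$. This variant contains the Calculus of Constructions.

Let $S$ range over $\mathbb N$ and the sums $A_1+A_2$, with constructors $\kappa_i:A_i\to S$. For $\mathbb N$ we put $A_1=1$, $A_2=\mathbb N$, $\kappa_1y=\mathsf{zero}$ and $\kappa_2y=\mathsf{suc}\,y$. Define $\mathsf{tag}:S\to\mathbb N$ by $\mathsf{tag}(\kappa_iy)\equiv i$, and put $\mathsf{Is}_i(a)=\mathsf{Id}_{\mathbb N}(\mathsf{tag}\,a,i)$. Elimination on $a$ gives, for $e:\mathsf{Is}_i(a)$, a term $\mathsf{arg}_i(a,e):A_i$ and a proof of
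$$\mathsf{Id}(\kappa_i(\mathsf{arg}_i(a,e)),\,a).\tag{1}$$
For $\mathbb N$ we take $\mathsf{arg}_2(a,e)=\mathsf{pred}\,a$. On $\mathsf Wy{:}A.B$, define $\mathsf{root}(\mathsf{sup}(y,h))\equiv y$ and $\mathsf{br}(\mathsf{sup}(y,h))\equiv h$. Elimination gives a proof of
$$\mathsf{Id}(\mathsf{sup}(\mathsf{root}\,a,\mathsf{br}\,a),\,a).\tag{2}$$

Let $I$ range over $\mathbb N$ and the W-types. The immediate subterms of $a:I$ are the terms $\mathsf{sub}(a,w)$ with $w:\mathsf{Pos}(a)$. For $\mathbb N$, $\mathsf{Pos}(a)=\mathsf{Is}_2(a)$ and $\mathsf{sub}(a,w)=\mathsf{pred}\,a$. For W-types, $\mathsf{Pos}(a)=B[\mathsf{root}\,a/y]$ and $\mathsf{sub}(a,w)=\mathsf{br}\,a\,w$.

**Programs.** These are the untyped terms of the computational $\lambda$-calculus $\lambda\mathsf C$, with data and recursion:
$$
\begin{array}{rcl}
V,W&::=&x\mid\star\mid\lambda x.P\mid\mu f.\lambda x.P\mid(V,W)\mid\mathsf{in}_iV\\
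P,Q&::=&V\mid PQ\mid\mathsf{let}\ x:=P\ \mathsf{in}\ Q\mid(P,Q)\mid\pi_iP\mid\mathsf{in}_iP\mid\mathsf{case}(P,x.Q_1,x.Q_2)\mid\mathsf{abort}\\
E&::=&[\,]Q\mid V[\,]\mid([\,],Q)\mid(V,[\,])\mid\pi_i[\,]\mid\mathsf{in}_i[\,]\mid\mathsf{case}([\,],x.Q_1,x.Q_2)
\end{array}
$$
Evaluation is the usual call-by-value one, inside the frames $E$ and $\mathsf{let}\ x:=[\,]\ \mathsf{in}\ Q$. A recursive function is unfolded as part of a call, and $\mathsf{abort}$ is stuck. Numerals are $\ulcorner0\urcorner=\mathsf{in}_1\star$ and $\ulcorner n+1\urcorner=\mathsf{in}_2\ulcorner n\urcorner$.

The program $|a|$ *extracted* from a term $a$ is the standard one. A variable $z$ goes to a program variable $\dot z$. Extraction commutes with abstraction, application, pairs, projections, injections and $\mathsf{case}$. Types, $\star$ and $\mathsf{refl}$ go to $\star$. The eliminators of $\mathsf{Id}$ and $1$ go to the extraction of their only branch, and that of $0$ goes to $\mathsf{abort}$. Finally:
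$$
\begin{array}{l}
|\mathsf{zero}|=\mathsf{in}_1\star\qquad|\mathsf{suc}\,a|=\mathsf{in}_2|a|\qquad|\mathsf{sup}(a,h)|=(|a|,|h|)\\[2pt]
|\mathsf{rec}(b_1,y.r.b_2,a)|=\big(\mu f.\lambda x.\mathsf{case}(x,\ \dot y.|b_1|,\ \dot y.\mathsf{let}\ \dot r:=f\dot y\ \mathsf{in}\ |b_2|)\big)\,|a|\\[2pt]
|\mathsf{wrec}(y.h.r.b,a)|=\big(\mu f.\lambda x.\mathsf{let}\ \dot y:=\pi_1x\ \mathsf{in}\ \mathsf{let}\ \dot h:=\pi_2x\ \mathsf{in}\ \mathsf{let}\ \dot r:=\lambda x'.f(\dot hx')\ \mathsf{in}\ |b|\big)\,|a|
\end{array}
$$

**The target.** $\mathsf{TT}^\forall$ is $\mathsf{TT}$ with a second copy of the $\Pi$-types, obeying the same rules and written $\forall z{:}A.B$, $\Lambda z.b$, $b\{a\}$. The copy marks erased arguments, as in [22, 28]. Forgetting the marks turns a derivation of $\mathsf{TT}^\forall$ into one of $\mathsf{TT}$, and the properties of reduction recalled above hold for $\mathsf{TT}^\forall$ too.

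Its variables are divided into program variables $x,f,k,\dots$ and *ghost* variables $y,z,h,\dots$. *Annotated programs* are the terms of the following forms, where $a$ is any term:
$$
\begin{array}{rcl}
v&::=&x\mid\star\mid\lambda x.p\mid(v,v')\mid\mathsf{in}_i(a,v)\mid\Lambda z.v\mid v\{a\}\mid\mathsf J(v,a)\mid\mathsf{ind}(y.h.f.v,a)\mid\mathsf{split}(a,z.v_1,z.v_2)\\
p&::=&v\mid pp'\mid\mathsf{let}\ x:=p\ \mathsf{in}\ p'\mid\pi_iv\mid\mathsf{case}(v,z.x.p_1,z.x.p_2)\mid\mathsf{abort}(a)
\end{array}
$$
Here $\mathsf{let}$ abbreviates a $\beta$-redex, and $\mathsf{split}$ and $\mathsf{abort}$ are the eliminators of $+$ and $0$. The displayed $\mathsf{case}$ has the branches $w.\,p_i[\pi_1w/z,\pi_2w/x]$, and $\mathsf{ind}(y.h.f.v,a)$ is $\mathsf{wrec}(y.h.r.\,v[\Lambda z.rz/f],a)$.

The *erasure* $\|p\|$ deletes the terms $a$ and the ghost binders. In particular
$$\|\Lambda z.v\|=\|v\{a\}\|=\|\mathsf J(v,a)\|=\|v\|,\quad\|\mathsf{ind}(y.h.f.v,a)\|=\mu f.\|v\|,\quad\|\mathsf{split}(a,z.v_1,z.v_2)\|=\|v_1\|.$$
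In $\mathsf{ind}$ we require $\|v\|$ to be a $\lambda$-abstraction, and in $\mathsf{split}$ we require $\|v_1\|=\|v_2\|$. Thus no ghost influences execution. The eliminations $\mathsf J$, $\mathsf{abort}$ and $\mathsf{ind}$ of ghosts are familiar from program extraction [19]. We use $\mathsf{split}$ only in Section 5.

**Definition 1.** A program $P$ is *typable at* $X$ in the context $\Xi$, written $\Xi\Vdash P:X$, if $\Xi\vdash p:X$ in $\mathsf{TT}^\forall$ for some annotated program $p$ with $\|p\|=P$.

Our proofs of typability always compute $p$, which can then be type checked.

**Double negation is not enough.** Write $\neg X$ for $X\to\bot$, where $\bot$ is the answer type. The impossibility proof in [3] rests on a paradox of impredicativity. The predicative theory has an obstruction too, for the familiar reason that choice and excluded middle together give full comprehension.

**Proposition 1.** *Take $\bot=0$. There is no map $A\mapsto A^+$ on the types of $\mathsf{TT}$, acting pointwise on contexts, such that:*

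1. *$0^+=0$, $\mathbb N^+=\mathbb N$, $(A+B)^+=A^++B^+$ and $(\Pi z{:}A.B)^+=\Pi z{:}A^+.\neg\neg B^+$;*
2. *$\mathsf{Id}_{\mathbb N}(s,t)\to\neg\neg\,\mathsf{Id}_{\mathbb N}(s,t)^+$ is inhabited, for all polynomials $s,t$;*
3. *$\neg\neg A^+$ is inhabited whenever the closed type $A$ is.*

So the type of a computation has to say more than $\neg\neg A^+$. Ours will say which value is computed.

## 3 The value-filling style with indices

In this section we give VFS a first-order type system whose individuals are the terms of $\mathsf{TT}$, and we show that the VFS-translation lands in it.

**Formulas.** The formulas over a context $\Gamma$ of $\mathsf{TT}$ are
$$\varphi,\psi,\chi\ ::=\ \langle a:A\rangle\mid\langle a:S\rangle^-\mid\varphi\wedge\psi\mid(D_1\vee D_2)\cdot\varphi\mid\forall z{:}D.\,\varphi\supset\psi.$$
In an atom, $a$ has the displayed type in $\Gamma$. In a disjunction, $\Gamma\vdash D_i:U_0$. In an implication, $D$ is a type, and $\varphi,\psi$ are over $\Gamma,z{:}D$.

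A value of $\langle a:A\rangle$ represents $a$, and a value of $\langle a:S\rangle^-$ represents the argument of the outermost constructor of $a$. A value of $(D_1\vee D_2)\cdot\varphi$ is a value of $\varphi$, with a tag $i$ such that $D_i$ holds. *No program occurs in a formula.*

The symmetric relation $\simeq$ between formulas over $\Gamma$ is given in Table 1.

$$
\begin{array}{rcll}
\langle a:A\rangle&\simeq&\langle a':A'\rangle&\text{if }a\equiv a'\text{ and }A\equiv A'\\
\varphi[d/y,\mathsf{refl}/z]&\simeq&\varphi[d'/y,e/z]&\text{if }\Gamma\vdash e:\mathsf{Id}_D(d,d')\\
\langle g:\Pi z{:}A.B\rangle&\simeq&\forall z{:}A.\,\langle z:A\rangle\supset\langle gz:B\rangle\\
\langle a:\Sigma z{:}A.B\rangle&\simeq&\langle\pi_1a:A\rangle\wedge\langle\pi_2a:B[\pi_1a/z]\rangle\\
\langle a:S\rangle&\simeq&(\mathsf{Is}_1(a)\vee\mathsf{Is}_2(a))\cdot\langle a:S\rangle^-\\
\langle\kappa_ia:S\rangle^-&\simeq&\langle a:A_i\rangle\\
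\langle\mathsf{sup}(a,h):I\rangle&\simeq&\langle a:A\rangle\wedge\langle h:B[a/y]\to I\rangle&\text{if }I=\mathsf Wy{:}A.B
\end{array}
$$

*Table 1. Conversion, transport and five unfoldings. In transport, $\varphi$ is over $\Gamma,y{:}D,z{:}\mathsf{Id}_D(d,y)$.*

**The calculus.** The system is in Table 2. As in [12], there are three kinds of sequents, for values, terms and formal contexts:
$$\Gamma;\Delta\to V:\varphi\qquad\Gamma;\Delta\Rightarrow M:\chi\qquad\Gamma;\Delta\mid\varphi\Rightarrow c:\chi.$$
The set $\Delta$ assigns formulas to program variables, and all the formulas of a sequent are over its $\Gamma$. We keep the general cut $\mathsf C(M,x.N)$ of LJQ, to serve as the join point of a case analysis.

$$
\begin{array}{rcl}
V,W&::=&x\mid\star\mid\lambda x.M\mid\mu f.\lambda x.M\mid(V,W)\mid\mathsf{in}_iV\\
M,N&::=&{\uparrow}V\mid\mathsf C_v(V,c)\mid\mathsf C(M,x.N)\mid\mathsf{abort}\\
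c&::=&x.M\mid(W,x.M)\mid(\pi_i,x.M)\mid[x.M_1,x.M_2]
\end{array}
$$
$$
\frac{(x:\varphi)\in\Delta}{\to x:\varphi}Ax\qquad
\frac{A\text{ a universe, unit or identity type}}{\to\star:\langle a:A\rangle}\top\qquad
\frac{\to V:\varphi\quad\varphi\simeq\psi}{\to V:\psi}{\simeq}
$$
$$
\frac{z{:}D;\ x{:}\varphi\Rightarrow M:\psi}{\to\lambda x.M:\forall z{:}D.\varphi\supset\psi}R{\supset}\qquad
\frac{z{:}I;\ f{:}\,\forall w{:}\mathsf{Pos}(z).(\varphi\supset\psi)[\mathsf{sub}(z,w)/z],\ x{:}\varphi\Rightarrow M:\psi}{\to\mu f.\lambda x.M:\forall z{:}I.\varphi\supset\psi}Ind
$$
$$
\frac{\to V:\varphi\quad\to W:\psi}{\to(V,W):\varphi\wedge\psi}R{\wedge}\qquad
\frac{\Gamma\vdash e:D_i\quad\to V:\varphi}{\to\mathsf{in}_iV:(D_1\vee D_2)\cdot\varphi}R{\vee}\qquad
\frac{\to V:\chi}{\Rightarrow{\uparrow}V:\chi}Der\qquad
\frac{\Gamma\vdash e:0}{\Rightarrow\mathsf{abort}:\chi}Abs
$$
$$
\frac{\to V:\varphi\quad\mid\varphi\Rightarrow c:\chi}{\Rightarrow\mathsf C_v(V,c):\chi}Cut_v\qquad
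\frac{\Rightarrow M:\varphi\quad x{:}\varphi\Rightarrow N:\chi}{\Rightarrow\mathsf C(M,x.N):\chi}Cut\qquad
\frac{x{:}\varphi\Rightarrow M:\chi}{\mid\varphi\Rightarrow x.M:\chi}Act
$$
$$
\frac{\Gamma\vdash d:D\quad\to W:\varphi[d/z]\quad x{:}\psi[d/z]\Rightarrow M:\chi}{\mid\forall z{:}D.\varphi\supset\psi\Rightarrow(W,x.M):\chi}L{\supset}
$$
$$
\frac{x{:}\varphi_i\Rightarrow M:\chi}{\mid\varphi_1\wedge\varphi_2\Rightarrow(\pi_i,x.M):\chi}L{\wedge}\qquad
\frac{z{:}D_i;\ x{:}\varphi\Rightarrow M_i:\chi\quad(i=1,2)}{\mid(D_1\vee D_2)\cdot\varphi\Rightarrow[x.M_1,x.M_2]:\chi}L{\vee}
$$

*Table 2. VFS with indices. Only the additions to $\Gamma;\Delta$ are shown.*

**The VFS-translation.** A value $V$ goes to $V^\circ$, obtained by replacing the body $P$ of each outermost abstraction by $P^\bullet=(P;x.{\uparrow}x)$, where:
$$
\begin{array}{rcl}
(V;x.N)&=&\mathsf C_v(V^\circ,x.N)\\
(VW;x.N)&=&\mathsf C_v(V^\circ,(W^\circ,x.N))\\
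(\pi_iV;x.N)&=&\mathsf C_v(V^\circ,(\pi_i,x.N))\\
(\mathsf{case}(V,x'.P_1,x'.P_2);x.N)&=&\mathsf C(\mathsf C_v(V^\circ,[x'.P_1^\bullet,x'.P_2^\bullet]),x.N)\\
(\mathsf{abort};x.N)&=&\mathsf{abort}\\
(\mathsf{let}\ x':=P\ \mathsf{in}\ Q;x.N)&=&(P;x'.(Q;x.N))\\
(E[P];x.N)&=&(P;x'.(E[x'];x.N))\qquad\text{($P$ not a value)}
\end{array}
$$
On pure $\lambda\mathsf C$ this is the translation of [12]. No clause duplicates code.

**Theorem 1** (Typing of the VFS-translation). *Let $\Delta_\Gamma$ consist of $\dot z:\langle z:B\rangle$ for each $z:B$ in $\Gamma$. If $\Gamma\vdash a:A$, then $\Gamma;\Delta_\Gamma\Rightarrow|a|^\bullet:\langle a:A\rangle$.*

So far, $\Gamma$, $a$ and $A$ are untouched.

## 4 The negative translation

We now go from VFS to CPS, first for terms and then for types.

**Terms.** A value $V$ goes to $V^\sim$, obtained by replacing the body $M$ of each outermost abstraction by $\lambda k.M^\wr$, where:
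$$
\begin{array}{rclcrcl}
({\uparrow}V)^\wr&=&kV^\sim&&\mathsf C_v(V,(W,x.M))^\wr&=&V^\sim W^\sim(\lambda x.M^\wr)\\
\mathsf C_v(V,x.M)^\wr&=&(\lambda x.M^\wr)V^\sim&&\mathsf C_v(V,(\pi_i,x.M))^\wr&=&(\lambda x.M^\wr)(\pi_iV^\sim)\\
\mathsf C(M,x.N)^\wr&=&(\lambda k.M^\wr)(\lambda x.N^\wr)&&\mathsf C_v(V,[x.M_1,x.M_2])^\wr&=&\mathsf{case}(V^\sim,x.M_1^\wr,x.M_2^\wr)
\end{array}
$$
and $\mathsf{abort}^\wr=\mathsf{abort}$. The *CPS-translation* of $P$ is $\overline P=\lambda k.(P^\bullet)^\wr$. On pure $\lambda\mathsf C$ this is the usual optimizing translation, with $k$ $\eta$-expanded [12, Theorem 2].

**Decorated universes.** Let $\bot:U_0$ be a variable. We map each term $a$ of $\mathsf{TT}$ to a term $a^\sharp$ of $\mathsf{TT}^\forall$. A type $A:U_i$ is mapped to a pair, whose projections we write
$$\mathsf{El}\,A=\pi_1A^\sharp:U_i\qquad\qquad\mathsf R_A=\pi_2A^\sharp:\mathsf{El}\,A\to U_{\rho(i)}.$$
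Here $\rho(i)=i$, except in the impredicative variant, where $\rho(i)=0$.

The map fixes variables. It commutes with all constructors and eliminators, replacing each type annotation $A$ by $\mathsf{El}\,A$. A type former goes to the pair $(X,\lambda w.Y)$ of Table 3, where $1$ is taken at the required level.

$$
\begin{array}{l|l|l}
&X&Y\\\hline
U_i&\Sigma Z{:}U_i.\,Z\to U_{\rho(i)}&1\\
0,\ 1&0,\ 1&1\\
\mathsf{Id}_A(a,b)&\mathsf{Id}_{\mathsf{El}A}(a^\sharp,b^\sharp)&1\\
\Pi z{:}A.B&\Pi z{:}\mathsf{El}A.\,\mathsf{El}B&\forall z{:}\mathsf{El}A.\ \mathsf R_Az\to\neg\neg\mathsf R_B(wz)\\
\Sigma z{:}A.B&\Sigma z{:}\mathsf{El}A.\,\mathsf{El}B&\mathsf R_A(\pi_1w)\times\mathsf R_B[\pi_1w/z](\pi_2w)\\
S=\mathbb N,\ A_1+A_2&\mathbb N,\ \mathsf{El}A_1+\mathsf{El}A_2&\mathsf{Sum}(w,\mathsf{Arg}_Sw)\\
\mathsf Wy{:}A.B&\mathsf Wy{:}\mathsf{El}A.\,\mathsf{El}B&\mathsf{Tree}\,w
\end{array}
$$

*Table 3. Decoration of types.*

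We put $\mathsf{Sum}(w,Z)=(\mathsf{Is}_1(w)\times Z)+(\mathsf{Is}_2(w)\times Z)$. The families $\mathsf{Arg}$ and $\mathsf{Tree}$ are defined by large elimination:
$$
\begin{array}{c}
\mathsf{Arg}_{A_1+A_2}(\mathsf{in}_iy)\equiv\mathsf R_{A_i}y\qquad
\mathsf{Arg}_{\mathbb N}\,\mathsf{zero}\equiv1\qquad
\mathsf{Arg}_{\mathbb N}(\mathsf{suc}\,y)\equiv\mathsf{Sum}(y,\mathsf{Arg}_{\mathbb N}y)\\[3pt]
\mathsf{Tree}(\mathsf{sup}(y,h))\equiv\mathsf R_Ay\times\big(\forall z{:}\mathsf{El}B.\ \mathsf R_Bz\to\neg\neg\mathsf{Tree}(hz)\big)
\end{array}
$$
As an inductive definition, the last clause would not be strictly positive. As a recursion on the index, it is legal.

Let $\Gamma^\sharp$ consist of $\bot:U_0$, followed by $z:\mathsf{El}B$ for each $z:B$ in $\Gamma$. Formulas over $\Gamma$ become types in $\Gamma^\sharp$:
$$
\begin{array}{c}
\langle a:A\rangle^\sim=\mathsf R_Aa^\sharp\qquad(\langle a:S\rangle^-)^\sim=\mathsf{Arg}_Sa^\sharp\qquad(\varphi\wedge\psi)^\sim=\varphi^\sim\times\psi^\sim\\[3pt]
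((D_1\vee D_2)\cdot\varphi)^\sim=(\mathsf{El}D_1\times\varphi^\sim)+(\mathsf{El}D_2\times\varphi^\sim)\\[3pt]
(\forall z{:}D.\varphi\supset\psi)^\sim=\forall z{:}\mathsf{El}D.\ \varphi^\sim\to\neg\neg\psi^\sim
\end{array}
$$

**Theorem 2** (Typing of the negative translation).

1. *If $\Gamma;\Delta\to V:\varphi$, then $\Gamma^\sharp,\Delta^\sim\Vdash V^\sim:\varphi^\sim$.*
2. *If $\Gamma;\Delta\Rightarrow M:\chi$, then $\Gamma^\sharp,\Delta^\sim,k:\neg\chi^\sim\Vdash M^\wr:\bot$.*

Composing Theorems 1 and 2 gives our main result.

**Corollary 1** (CPS preserves dependent types). *If $\Gamma\vdash a:A$ in $\mathsf{TT}$, or in its impredicative variant, then*
$$\Gamma^\sharp,\ (\dot z:\mathsf R_Bz)_{(z:B)\in\Gamma}\ \Vdash\ \overline{|a|}:\neg\neg\,\mathsf R_A\,a^\sharp.$$

The annotated program, paired with the ghost $a^\sharp$, inhabits $\Sigma w{:}\mathsf{El}A.\,\neg\neg\mathsf R_Aw$, a type determined by $A$ alone. In the example of the Introduction, $x$ now has type $\mathsf R_{\Sigma z:A.B}\,a^\sharp$. Hence $\pi_2x$ has type $\mathsf R_B[\pi_1a^\sharp/z](\pi_2a^\sharp)$, which is what $k$ expects.

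**What the types guarantee.** In the rest of this section and in the next one, the theory is predicative.

**Theorem 3** (Soundness). *If $\Vdash P:X$ in the empty context, then $P$ evaluates to a value $V$ with $\Vdash V:X$. If $X\equiv\mathsf R_{\mathbb N}n$ for a numeral $n$, then $V=\ulcorner n\urcorner$.*

**Corollary 2** (Linking). *Let $\Gamma\vdash a:\mathbb N$. Let $\gamma$ be a well-typed substitution for $\Gamma^\sharp$ that fixes $\bot$ and has no other free variable. For each $z:B$ in $\Gamma$, let $V_z$ be a value with $\bot:U_0\Vdash V_z:(\mathsf R_Bz)\gamma$. Then $a^\sharp\gamma\equiv n$ for a numeral $n$, and*
$$\overline{|a|}\,[V_z/\dot z]_{z}\ (\lambda x.x)\quad\text{evaluates to}\quad\ulcorner n\urcorner.$$
*If $\gamma=\sigma^\sharp$ for a closing substitution $\sigma$ of $\Gamma$, then $a\sigma\equiv n$.*

The imports $V_z$ need not come from the compiler, and they may discard or duplicate continuations.

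## 5 Completeness of the target

CPS is followed by other passes. Closure conversion and defunctionalization have their own conflicts with dependent types, and each has received a special target calculus [6, 16]. We show that, for programs with numerical input and output, $\mathsf{TT}^\forall$ is enough for any provably correct pass.

**Untyped CPS.** Consider the following values and commands, with no restriction on the use of variables. They include the image of the negative translation, and also self-applications and diverging code.
$$
\begin{array}{rcl}
V,W&::=&x\mid\star\mid(V,W)\mid\mathsf{in}_iV\mid\lambda x.L\mid\lambda x.\lambda k.L\mid\mu f.\lambda x.\lambda k.L\\
L&::=&VW\mid VWW'\mid V(\pi_iW)\mid\mathsf{case}(V,x.L_1,x.L_2)\mid\mathsf{abort}
\end{array}
$$
Closed commands, which may contain an extra value $\mathsf{halt}$, run as follows:
$$
\begin{array}{c}
(\lambda x.L)W\mapsto L[W/x]\qquad(\lambda x.\lambda k.L)WW'\mapsto L[W/x,W'/k]\\
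VWW'\mapsto L[V/f,W/x,W'/k]\quad\text{if }V=\mu f.\lambda x.\lambda k.L\\
V(\pi_i(W_1,W_2))\mapsto VW_i\qquad\mathsf{case}(\mathsf{in}_iW,x.L_1,x.L_2)\mapsto L_i[W/x]
\end{array}
$$
The command $\mathsf{halt}\,\ulcorner n\urcorner$ *returns* $n$ in one step. All other commands are stuck. Let $\mathsf{Ret}(L,t,n)$ say that $L$ returns $n$ within $t$ steps. This is a primitive recursive relation, expressed in $\mathsf{TT}$ by an equation between numbers.

**Theorem 4** (Completeness). *Let $L$ be a command without $\mathsf{halt}$, with free variables among $x,k$. Let $\Xi$ be a context of ghost variables containing $\bot:U_0$, and let $\Xi\vdash a,b:\mathbb N$. If*
$$\Sigma t{:}\mathbb N.\ \mathsf{Ret}(L[\ulcorner a\urcorner/x,\mathsf{halt}/k],t,b)$$
*is inhabited in $\Xi$, then $\ \Xi,\ x:\mathsf R_{\mathbb N}a,\ k:\neg\mathsf R_{\mathbb N}b\Vdash L:\bot$.*

The context $\Xi$ may contain any precondition on the input. The command itself is not modified in any way.

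**Corollary 3.** *Let $\vdash g:\mathbb N\to\mathbb N$, and let $V=\lambda x.\lambda k.L$ be closed and without $\mathsf{halt}$. Each of the following implies the next.*

1. *$\mathsf{TT}$ proves $\Pi z{:}\mathbb N.\,\Sigma t{:}\mathbb N.\ \mathsf{Ret}(L[\ulcorner z\urcorner/x,\mathsf{halt}/k],t,gz)$.*
2. *$\bot:U_0\Vdash V:\mathsf R_{\mathbb N\to\mathbb N}\,g^\sharp$.*
3. *For all numerals $n,m$ with $gn\equiv m$, the program $V\ulcorner n\urcorner(\lambda x.x)$ evaluates to $\ulcorner m\urcorner$.*

The type in item 2 is the one that Corollary 1 gives to the compiled value of $g$.

## 6 Back to direct style

With simple types, the double negations are an optional last stage [12]. They remain so here.

**ANF with join points.** Let $K$ be $[\,]$ or $j[\,]$, where $j$ is a program variable. A VFS value $V$ goes to $V^\flat$, obtained by replacing the body $M$ of each outermost abstraction by $M_{[\,]}$, where:
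$$
\begin{array}{rcl}
({\uparrow}V)_K&=&K[V^\flat]\\
\mathsf{abort}_K&=&\mathsf{abort}\\
\mathsf C_v(V,x.M)_K&=&\mathsf{let}\ x:=V^\flat\ \mathsf{in}\ M_K\\
\mathsf C_v(V,(W,x.M))_K&=&\mathsf{let}\ x:=V^\flat W^\flat\ \mathsf{in}\ M_K\\
\mathsf C_v(V,(\pi_i,x.M))_K&=&\mathsf{let}\ x:=\pi_iV^\flat\ \mathsf{in}\ M_K\\
\mathsf C_v(V,[x.M_1,x.M_2])_K&=&\mathsf{case}(V^\flat,x.(M_1)_K,x.(M_2)_K)\\
\mathsf C(M,x.N)_K&=&\mathsf{let}\ j':=\lambda x.N_K\ \mathsf{in}\ M_{j'[\,]}\qquad\text{($j'$ fresh)}
\end{array}
$$
The *ANF-translation* of $P$ is $(P^\bullet)_{[\,]}$.

**Theorem 5** (ANF preserves dependent types). *Delete every $\neg\neg$ from the definitions of $(\_)^\sharp$ and $\varphi^\sim$. If $\Gamma;\Delta\Rightarrow M:\chi$, then $\Gamma^\sharp,\Delta^\sim\Vdash M_{[\,]}:\chi^\sim$. In particular, if $\Gamma\vdash a:A$, the ANF-translation of $|a|$ is typable at $\mathsf R_Aa^\sharp$.*

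**Commuting conversions.** A compiler may also remove a join point, by copying its code into the branches. Let $(M:x.N)$ result from $M$ by replacing each ${\uparrow}V$ in tail position by $\mathsf C_v(V,x.N)$. A position is a tail position if it is neither inside a value nor inside the first argument of a general cut.

**Proposition 2.** *If $\Gamma;\Delta\Rightarrow\mathsf C(M,x.N):\chi$, then $\Gamma;\Delta\Rightarrow(M:x.N):\chi$.*

Moving a context into the branches of a dependent case analysis is what calls for equality reflection in [17]. Here it is an ordinary left permutation of a cut.

## 7 Conclusions

**Contributions.** The CPS- and ANF-translations preserve the types of intensional Martin-Löf type theory, with that theory as target. Both facts follow from one typing of VFS in first-order LJQ. Typing in the target is sound for linking, and complete for provably correct numerical programs.

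**Related work.** Typed CPS for dependent products goes back to [2]. Cong et al. [9] avoid the special typing rule of [7] by leaving some continuations as let-expressions. Miquey [21] and Cong and Asai [8] treat control operators under restrictions on dependency. Pédrot [24] pairs call-by-name computations with evidence of their purity, in order to add classical reasoning to type theory.

The closest work is [23], built on the language of [27]. The idea of compiling dependent types by keeping a static copy of the program, tied to the code by singleton types, is theirs. Data types as predicates on first-order terms go back to [18]. Pairing each type with extra data is the method of [5], and the clauses for $\mathsf R$ resemble those of realizability in [4]. What we add is the treatment of universes, identity types, W-types and large eliminations, the sequent calculus that organizes it, and a target that is the source theory itself.

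The proof of Theorem 4 turns step-indexing [1] into a definition of types. Relative completeness through indices is known for typed source programs [10, 29]. Here the programs are untyped, and the type theory is a standard one.

**Future work.** We have proved completeness only for numerical input and output. At higher types, it would need a notion of correctness against unknown callers. We have not treated cumulativity or a general schema of inductive families. Finally, annotations contain copies of source terms, and we have made no attempt to keep them small.

## A Proofs

Weakening is admissible in all the systems, and is used silently.

### A.1 Proofs of Section 2

**Proof of Proposition 1.** We use two known facts. Second-order arithmetic proves that $\mathsf{TT}$ is consistent [25]. By the formalized MRDP theorem [15], this consistency statement is equivalent to a sentence $\mathit{Con}=\Pi\vec z{:}\mathbb N.\,\neg\mathsf{Id}(s,t)$ with $s,t$ polynomials. The equivalence holds in Peano arithmetic, hence in Heyting arithmetic, both sentences being negative.

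Let $\mathit{EM}=\Pi Z{:}U_0.\,Z+\neg Z$. Read sets of numbers as functions $\mathbb N\to1+1$. Then second-order formulas are types in $U_0$, and $\mathit{EM}$ gives classical logic and comprehension. So $\mathit{EM}\to\mathit{Con}$ is inhabited.

Suppose the map exists. By items 1 and 3, $\neg\neg(\mathit{EM}^+\to\neg\neg\mathit{Con}^+)$ is inhabited. The type
$$\mathit{EM}^+=\Pi Z{:}U_0^+.\,\neg\neg(Z^++(Z^+\to\neg\neg0))$$
is inhabited, whatever $U_0^+$ and $Z^+$ are. This gives $\neg\neg\mathit{Con}^+$. Now assume $\vec z$ and $\mathsf{Id}(s,t)$. In deriving $0$ we may eliminate double negations, so items 1 and 2 give $0$. Thus $\mathsf{TT}$ proves $\mathit{Con}$, against Gödel's second incompleteness theorem. ∎

### A.2 Proofs of Section 3

We go through a natural deduction system $\Gamma;\Delta\rhd P:\varphi$ for programs. It has the rules $Ax$, $\top$, $\simeq$, $R{\supset}$, $Ind$, $R{\wedge}$, $R{\vee}$ and $Abs$ of Table 2, with $\rhd$ for both arrows and with arbitrary programs as subjects. It also has:
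$$
\frac{\rhd P:\forall z{:}D.\varphi\supset\psi\quad\Gamma\vdash d:D\quad\rhd Q:\varphi[d/z]}{\rhd PQ:\psi[d/z]}\qquad
\frac{\rhd P:\varphi_1\wedge\varphi_2}{\rhd\pi_iP:\varphi_i}
$$
$$
\frac{\rhd P:(D_1\vee D_2)\cdot\varphi\quad z{:}D_i;\,x{:}\varphi\rhd Q_i:\chi\ \ (i=1,2)}{\rhd\mathsf{case}(P,x.Q_1,x.Q_2):\chi}\qquad
\frac{\rhd P:\varphi\quad x{:}\varphi\rhd Q:\chi}{\rhd\mathsf{let}\ x:=P\ \mathsf{in}\ Q:\chi}
$$

**Lemma 1.** *Let $\Gamma\vdash a:A$, and let $\sigma$ be a well-typed substitution of terms over $\Theta$ for the variables of $\Gamma$. Suppose $\Theta;\Delta\rhd\dot z:\langle z\sigma:B\sigma\rangle$ for each $z:B$ in $\Gamma$. Then $\Theta;\Delta\rhd|a|:\langle a\sigma:A\sigma\rangle$.*

*Proof.* By induction on the derivation, for all $\Theta,\sigma,\Delta$. We leave $\sigma$ implicit and only say how it is extended.

*Variables and conversion.* By the hypothesis, and by IH and the first line of Table 1, respectively.

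*Type formers, $\star$ and $\mathsf{refl}$.* By rule $\top$.

*Case $\lambda z.b:\Pi z{:}A.B$.* Add $z:A$ to $\Theta$ and $\dot z:\langle z:A\rangle$ to $\Delta$. By IH, $|b|:\langle b:B\rangle\simeq\langle(\lambda z.b)z:B\rangle$. Apply $R{\supset}$ and fold.

*Application and projections.* Unfold the atom given by IH and apply the elimination rule. For an application, the witness $d$ is the argument.

*Pairs and $\mathsf{sup}$.* Apply IH to both components. For a pair, convert each index $a_i$ to $\pi_i(a_1,a_2)$, and its type accordingly. Apply $R{\wedge}$ and fold.

*Case $\kappa_ib$.* By IH, $|b|:\langle b:A_i\rangle\simeq\langle\kappa_ib:S\rangle^-$. For $\mathsf{zero}$, take $b=\star$ and use $\top$. Apply $R{\vee}$ with $\mathsf{refl}$ and fold.

*Case $\mathsf J(b,e)$, with motive $y.z.C$.* Put $\varphi=\langle\mathsf J(b,z):C\rangle$. By IH and conversion, $|b|:\varphi[d/y,\mathsf{refl}/z]$. Transport along $e$.

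*Eliminators of $1$ and $0$.* For $1$, with scrutinee $s$, argue in the same way with a proof of $\mathsf{Id}(\star,s)$. For $0$, use $Abs$.

In the remaining cases, the term is $F(s)$, an eliminator with scrutinee $s$ and motive $z.C$. Put $\psi=\langle F(z):C\rangle$.

*Case $\mathsf{case}$, with branches $y.b_i$.* By IH, $|s|:(\mathsf{Is}_1(s)\vee\mathsf{Is}_2(s))\cdot\langle s:S\rangle^-$. In branch $i$ we have $w:\mathsf{Is}_i(s)$. Put $d=\mathsf{arg}_i(s,w)$. By (1),
$$\dot y:\langle s:S\rangle^-\simeq\langle\kappa_id:S\rangle^-\simeq\langle d:A_i\rangle.$$
So IH applies to $b_i$ with $y:=d$. After conversion it gives $|b_i|:\psi[\kappa_id/z]$, and (1) transports this to $\psi[s/z]$.

For $\mathsf{rec}$ and $\mathsf{wrec}$, it suffices to give the recursive function the formula $\forall z{:}I.\langle z:I\rangle\supset\psi$, and then apply it to $|s|$. By $Ind$, we must give its body the formula $\psi$, assuming
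$$x:\langle z:I\rangle\qquad f:\forall w{:}\mathsf{Pos}(z).\,\langle\mathsf{sub}(z,w):I\rangle\supset\psi[\mathsf{sub}(z,w)/z].$$

*Case $\mathsf{rec}$.* As in the previous case, branch $i$ has $w:\mathsf{Is}_i(z)$ and $\dot y:\langle d:A_i\rangle$, with $d=\mathsf{arg}_i(z,w)$, and it suffices to reach $\psi[\kappa_id/z]$. For $i=1$ this is IH and conversion. For $i=2$ we have $d=\mathsf{sub}(z,w)$, so $f\dot y:\psi[d/z]$. Use IH for $b_2$ with $y:=d$ and $r:=F(d)$, and convert.

*Case $\mathsf{wrec}$.* By (2) and unfolding, $\dot y:\langle\mathsf{root}\,z:A\rangle$ and $\dot h:\langle\mathsf{br}\,z:\mathsf{Pos}(z)\to I\rangle$. If $w:\mathsf{Pos}(z)$ and $x':\langle w:\mathsf{Pos}(z)\rangle$, then $f(\dot hx'):\psi[\mathsf{br}\,z\,w/z]$. Hence
$$\dot r:\langle g:\Pi w{:}\mathsf{Pos}(z).\,C[\mathsf{br}\,z\,w/z]\rangle\qquad\text{for }g=\lambda w.F(\mathsf{br}\,z\,w).$$
Use IH for $b$ with $y:=\mathsf{root}\,z$, $h:=\mathsf{br}\,z$ and $r:=g$. After conversion it gives $\psi[\mathsf{sup}(\mathsf{root}\,z,\mathsf{br}\,z)/z]$, and (2) transports this to $\psi$. ∎

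**Lemma 2.**

1. *If $\Gamma;\Delta\rhd V:\varphi$, then $\Gamma;\Delta\to V^\circ:\varphi$.*
2. *If $\Gamma;\Delta\rhd P:\varphi$ and $\Gamma;\Delta,x:\varphi\Rightarrow N:\chi$, then $\Gamma;\Delta\Rightarrow(P;x.N):\chi$. In particular, $\Gamma;\Delta\Rightarrow P^\bullet:\varphi$.*

*Proof.* By induction on the number of non-variable nodes of the program, and then on the derivation. For each program, item 1 is proved first.

In item 1, the last rule has a counterpart in Table 2. Its premisses follow by IH, using item 2 for the bodies of functions.

In item 2, if $P$ is a value, use item 1, $Act$ and $Cut_v$. If the last rule passes from $\varphi'$ to $\varphi\simeq\varphi'$, then $N$ is also typed with $x:\varphi'$, by inserting $\simeq$ below the axioms for $x$, and IH applies. Otherwise the last rule is determined by the shape of $P$.

*Case $P=E[Q]$, with $Q$ not a value.* The rule has a premiss $\Gamma;\Delta\rhd Q:\varphi'$. Replacing it by an axiom gives $\Gamma;\Delta,x':\varphi'\rhd E[x']:\varphi$. Both $E[x']$ and $Q$ are smaller than $P$. Apply IH to the former and then to the latter. A let-expression is treated in the same way.

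*Cases $VW$ and $\pi_iV$.* Use item 1, then $L{\supset}$ or $L{\wedge}$, then $Cut_v$.

*Case $\mathsf{case}(V,x'.P_1,x'.P_2)$.* By IH, each $P_i^\bullet$ has the formula $\varphi$. Use $L{\vee}$, $Cut_v$ and $Cut$.

*Case $\mathsf{abort}$.* Use $Abs$. ∎

**Proof of Theorem 1.** Apply Lemma 1 with the identity substitution, and then Lemma 2. ∎

### A.3 Proofs of Section 4

**Lemma 3.**

1. *$(a[b/z])^\sharp=a^\sharp[b^\sharp/z]$ and $(\varphi[b/z])^\sim=\varphi^\sim[b^\sharp/z]$.*
2. *If $a\equiv b$, then $a^\sharp\equiv b^\sharp$.*
3. *If $\Gamma\vdash a:A$, then $\Gamma^\sharp\vdash a^\sharp:\mathsf{El}A$. If $\varphi$ is over $\Gamma$, then $\varphi^\sim$ is a type in $\Gamma^\sharp$.*

*Proof.* Item 1 is by induction on $a$ and $\varphi$. For item 2, the map is compositional and commutes with constructors and eliminators. By item 1, it therefore sends a redex and its contractum to a redex and its contractum.

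Item 3 is by induction on the derivation. Since $\mathsf{El}\,U_i\equiv\Sigma Z{:}U_i.Z\to U_{\rho(i)}$, IH for a premiss $A:U_i$ gives $\mathsf{El}A:U_i$ and $\mathsf R_A:\mathsf{El}A\to U_{\rho(i)}$.

For a formation rule with conclusion in $U_l$, we check in Table 3 that $X:U_l$ and $Y:U_{\rho(l)}$. For $U_i$, the type $X$ has level $i+1$. In the other rows, $X$ is formed by the same rule as the source type. If $\rho$ is the identity, $Y$ is either a unit type of level $l$ or is built from types whose maximum level is $l$. In the impredicative variant, $Y$ is built from types of $U_0$ by $\times$, $+$ and products with codomain in $U_0$. The same remarks type the definitions of $\mathsf{Arg}$ and $\mathsf{Tree}$, with constant motive $U_{\rho(l)}$.

For introductions and eliminations, note that $\mathsf{El}$ commutes up to $\equiv$ with every type former other than $U_i$. So the same rule applies in the target, by item 1. The conversion rule follows from item 2. The claim about formulas follows by induction on $\varphi$. ∎

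Each of $\mathsf{tag}$, $\mathsf{pred}$, $\mathsf{root}$ and $\mathsf{br}$ is an eliminator in whose definition types occur only as annotations. Hence $(\_)^\sharp$ commutes with them, and with $\mathsf{sub}$, up to $\equiv$. Likewise $\mathsf{El}(\mathsf{Is}_i(a))\equiv\mathsf{Is}_i(a^\sharp)$ and $\mathsf{El}(\mathsf{Pos}(a))\equiv\mathsf{Pos}(a^\sharp)$.

An annotated program is an annotated value exactly when its erasure is a value. So if $e:\mathsf{Id}_{U_l}(X,Y)$, then $X$ and $Y$ have the same typable values, by $\mathsf J(v,e)$ and symmetry. We call this a *cast*.

**Lemma 4.** *If $\varphi\simeq\psi$, then $\varphi^\sim$ and $\psi^\sim$ have the same typable values, in every extension of $\Gamma^\sharp$.*

*Proof.* For conversion, $\varphi^\sim\equiv\psi^\sim$ by Lemma 3. For the five unfoldings, the same holds by Table 3 and the equations of $\mathsf{Arg}$ and $\mathsf{Tree}$. For transport, we have $e^\sharp:\mathsf{Id}(d^\sharp,d'^\sharp)$. Path induction proves that $\varphi^\sim[d^\sharp/y,\mathsf{refl}/z]$ and $\varphi^\sim[d'^\sharp/y,e^\sharp/z]$ are identical in their universe, and we cast. ∎

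**Lemma 5.** *Let $I$ be $\mathbb N$ or a W-type of the target, and let $X(z)$ be a type in $\Xi,z:I$. If*
$$\Xi,\ z:I,\ f:\forall w{:}\mathsf{Pos}(z).X(\mathsf{sub}(z,w))\Vdash\lambda x.P:X(z),$$
*then $\Xi\Vdash\mu f.\lambda x.P:\forall z{:}I.X(z)$.*

*Proof.* Let $v$ be the given annotation. If $I$ is a W-type, take $\Lambda z.\mathsf{ind}(y.h.f.\,v[\mathsf{sup}(y,h)/z],z)$, with motive $X$.

Let $I=\mathbb N$. Put $I'=\mathsf Wy{:}\mathbb N.\mathsf{Is}_2(y)$. Define $\tau:\mathbb N\to I'$ by letting $\tau\,\mathsf{zero}$ be a leaf with root $\mathsf{zero}$, and $\tau(\mathsf{suc}\,y)\equiv\mathsf{sup}(\mathsf{suc}\,y,\lambda w.\tau y)$. For $t:I'$, put $X'(t)=\forall z{:}\mathbb N.\forall e{:}\mathsf{Id}(\tau z,t).X(z)$.

Given $t,z,e$ and $w:\mathsf{Pos}(z)$, path induction on $e$ and cases on $z$ give
$$g:\Sigma w'{:}\mathsf{Pos}(t).\ \mathsf{Id}(\tau(\mathsf{pred}\,z),\mathsf{sub}(t,w')).$$
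If $f':\forall w'{:}\mathsf{Pos}(t).X'(\mathsf{sub}(t,w'))$, then $v_f=\Lambda w.f'\{\pi_1g\}\{\mathsf{pred}\,z\}\{\pi_2g\}$ has the type of $f$ and erases to $f'$. Hence $\Lambda z.\Lambda e.\,v[v_f/f]:X'(t)$. The first case now gives $v':\forall t{:}I'.X'(t)$ with erasure $\mu f.\lambda x.P$. Take $\Lambda z.v'\{\tau z\}\{z\}\{\mathsf{refl}\}$. ∎

**Proof of Theorem 2.** We add a third item: if $\Gamma;\Delta\mid\varphi\Rightarrow c:\chi$ and $V^\sim$ is typable at $\varphi^\sim$, then $\mathsf C_v(V,c)^\wr$ is typable at $\bot$ with $k:\neg\chi^\sim$. The three items are proved by simultaneous induction on derivations. No translated formula mentions a program variable, so declarations of program variables can be moved past ghost declarations.

Rules $Ax$, $\top$ and $Cut_v$ are immediate. Rule $\simeq$ is Lemma 4. Rule $Ind$ is Lemma 5, with $X(z)=\varphi^\sim\to\neg\neg\psi^\sim$. For the other rules, let $v,v'$ annotate the values and $p,p',p_i$ the commands given by the hypotheses and IH. The annotations are:
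$$
\begin{array}{llcll}
R{\supset}&\Lambda z.\lambda x.\lambda k.p&\quad&Act&(\lambda x.p)v\\
R{\wedge}&(v,v')&&L{\supset}&v\{d^\sharp\}\,v'\,(\lambda x.p)\\
R{\vee}&\mathsf{in}_i(e^\sharp,v)&&L{\wedge}&(\lambda x.p)(\pi_iv)\\
Der&kv&&L{\vee}&\mathsf{case}(v,z.x.p_1,z.x.p_2)\\
Abs&\mathsf{abort}(e^\sharp)&&Cut&(\lambda k.p)(\lambda x.p')
\end{array}
$$
They are well typed by Lemma 3, with constant motive $\bot$ in $L{\vee}$ and $Abs$. Each erases to the required program. ∎

Say that $V'$ *unfolds* $V$ if $V'=V$, or if $V=\mu f.\lambda x.P$ and $V'=\lambda x.P[V/f]$. This relation is transitive.

**Lemma 6.** *A closed well-typed annotated value $v$ reduces to an annotated value $v'$ of one of the forms $\star$, $\lambda x.p$, $(v_1,v_2)$, $\mathsf{in}_i(a,v_1)$, $\Lambda z.v_1$, such that $\|v'\|$ unfolds $\|v\|$. The form is determined by the type.*

*Proof.* The last claim holds because distinct type formers, including $\Pi$ and $\forall$, are not convertible. Annotated programs are closed under substitution of terms for ghost variables, which leaves the erasure unchanged. They are also closed under substitution of annotated values for program variables, which commutes with erasure.

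We use induction on the length of the longest reduction from $v$, and then on its size. If $v$ is not already in one of the five forms, we reduce it by at least one step as follows, and apply IH.

*Case $\mathsf J(v_1,a)$.* Since $a$ is closed, it reduces to $\mathsf{refl}$, and $v$ reduces to $v_1$.

*Case $\mathsf{split}(a,z.v_1,z.v_2)$.* Here $a$ reduces to some $\mathsf{in}_ia'$, and $v$ reduces to $v_i[a'/z]$, which has the same erasure.

*Case $\mathsf{ind}(y.h.f.v_1,a)$.* Here $a$ reduces to some $\mathsf{sup}(a_1,a_2)$, and $v$ reduces to
$$v_1[a_1/y,\ a_2/h,\ \Lambda z.\mathsf{ind}(y.h.f.v_1,a_2z)/f].$$
The erasure of this value unfolds $\|v\|$.

*Case $v_1\{a\}$.* By IH, $v_1$ reduces to some $\Lambda z.v_2$, and so $v$ reduces to $v_2[a/z]$. ∎

**Proof of Theorem 3.** Let $p$ be closed, well typed and not a value. We show by induction on $p$ that it reduces, in at least one step, to an annotated program $p'$ such that $\|p\|$ evaluates to $\|p'\|$ in one step.

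If $p$ is an application or a let-expression with an operand still to be evaluated, apply IH to the leftmost one. The case $\mathsf{let}\ x:=v\ \mathsf{in}\ p_1$ is a $\beta$-step. If $p$ is $vv'$, $\pi_iv$ or $\mathsf{case}(v,\dots)$, Lemma 6 reduces $v$ to $\lambda x.p_1$, $(v_1,v_2)$ or $\mathsf{in}_i(a,v_1)$, respectively. Then $p$ reduces to $p_1[v'/x]$, $v_i$ or $p_i[a/z,v_1/x]$, as required. The case $\mathsf{abort}(a)$ is impossible, since $0$ has no closed term.

Subject reduction and strong normalization now give the first claim.

The second is by induction on $n$. By Lemma 6, an annotated value of type $\mathsf R_{\mathbb N}n$ reduces to $\mathsf{in}_i(e,v_1)$ with the same erasure, where $e:\mathsf{Is}_i(n)$ and $v_1:\mathsf{Arg}_{\mathbb N}n$. As $e$ is closed, $\mathsf{tag}\,n\equiv i$. If $n=0$, then $i=1$ and $v_1:1$, so $\|v_1\|=\star$ by Lemma 6. If $n=m+1$, then $i=2$ and $v_1:\mathsf R_{\mathbb N}m$, so IH applies. ∎

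**Proof of Corollary 2.** No eliminator applies to the variable $\bot:U_0$. Hence the normal form of $a^\sharp\gamma:\mathbb N$ is a numeral $n$. By Corollary 1 and substitution, the linked program is typable at $\neg\neg\mathsf R_{\mathbb N}n$ in the context $\bot:U_0$. The type $\mathsf R_{\mathbb N}n$ is closed. Substitute it for $\bot$, apply the program to $\lambda x.x$, and use Theorem 3. For the last claim, $a\sigma\equiv m$ for some numeral $m$. By Lemma 3, $n\equiv(a\sigma)^\sharp\equiv m$. ∎

### A.4 Proofs of Section 5

Fix the data of Theorem 4, and write $G(L,t)$ for $\mathsf{Ret}(L,t,b)$. Code the closed values, $\mathsf{halt}$ included, bijectively by numbers, so that the syntactic operations are primitive recursive. The letter $u$ ranges over ghost numbers, read as closed values. The facts we use about substitution and single steps are theorems of Heyting arithmetic, so they have proofs in $\mathsf{TT}$.

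Below, equations between types are inhabited identity types. To show that a value is typable, we may cast, abstract and apply ghosts, and argue by cases on a decidable property of ghosts, using $\mathsf{split}$. None of these changes the erasure.

We define a type $\mathsf{Val}\,t\,u$ of the values that behave as $u$ during $t$ steps. For $X:\mathbb N\to U_0$, define $H(X,s,u):U_0$ by cases on $u$:
$$
\begin{array}{rcll}
H(X,s,\star)&=&1\\
H(X,s,(u_1,u_2))&=&Xu_1\times Xu_2\\
H(X,s,\mathsf{in}_ju_1)&=&(\mathsf{Id}(j,1)\times Xu_1)+(\mathsf{Id}(j,2)\times Xu_1)\\
H(X,s,u)&=&\forall u_1.\forall e{:}G(uu_1,s+1).\ Xu_1\to\bot&\text{if $u$ is $\mathsf{halt}$ or $\lambda x.L$}\\
H(X,s,u)&=&\forall u_1u_2.\forall e{:}G(uu_1u_2,s+1).\ Xu_1\to Xu_2\to\bot&\text{otherwise}
\end{array}
$$
Call $u$ *plain* if it is $\star$ or a numeral. For $Y:\mathbb N\to\mathbb N\to U_0$, define $\Phi(t,Y):\mathbb N\to U_0$ by
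$$
\begin{array}{c}
\Phi(t,Y)\,\star=1\qquad\qquad\Phi(t,Y)\,\ulcorner n\urcorner=\mathsf R_{\mathbb N}n\\[2pt]
\Phi(t,Y)\,u=\forall s.\forall e{:}(s<t).\,H(Ys,s,u)\qquad\text{if $u$ is not plain.}
\end{array}
$$
Define $T$ by recursion on its first argument: $T\,0\,s=\lambda u.1$, and $T(t+1)\,s$ is $T\,t\,s$ if $s<t$ and $\Phi(t,T\,t)$ otherwise. Put $\mathsf{Val}\,t=\Phi(t,T\,t)$. Induction on $t$ gives
$$T\,t\,s=\mathsf{Val}\,s\qquad\text{for }s<t.\tag{3}$$
This is an identity in $\mathbb N\to U_0$, and its proof needs no function extensionality.

**Lemma 7.**

1. *If $u$ is plain, then $\mathsf{Val}\,t\,u=H(\mathsf{Val}\,s,s,u)$ for all $s,t$.*
2. *If $s<t$, a value typable at $\mathsf{Val}\,t\,u$ is typable at $H(\mathsf{Val}\,s,s,u)$.*
3. *If $u$ is not plain, a value typable at $H(\mathsf{Val}\,s,s,u)$, for a fresh ghost $s$ with $s<t$, is typable at $\mathsf{Val}\,t\,u$.*
4. *If $s\le t$, a value typable at $\mathsf{Val}\,t\,u$ is typable at $\mathsf{Val}\,s\,u$.*

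*Proof.* Item 1 is clear for $\star$. If $\ulcorner n\urcorner=\mathsf{in}_ju_1$, then cases on $n$ give $\mathsf{tag}\,n=j$ and $\mathsf{Arg}_{\mathbb N}n=\mathsf{Val}\,s\,u_1$, and the claim follows from Table 3.

For item 2, use item 1 if $u$ is plain. Otherwise instantiate the quantifiers and cast by (3). For item 3, cast by (3) and abstract. For item 4, the two types are equal if $u$ is plain. Otherwise use items 2 and 3. ∎

**Lemma 8.** *Let $t$ be a ghost number, and let $\theta$ assign a ghost closed value to each program variable in scope. Suppose each such variable $x$ is typable at $\mathsf{Val}\,t\,(x\theta)$. Then, for $V$ and $L$ without $\mathsf{halt}$:*

1. *$V$ is typable at $\mathsf{Val}\,t\,(V\theta)$.*
2. *If $G(L\theta,t)$ is inhabited, then $L$ is typable at $\bot$.*

*Proof.* By simultaneous induction on $V$ and $L$, for all contexts, $t$ and $\theta$. By Lemma 7(4), the hypothesis on the variables also holds at every $s\le t$.

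*Variables and $\star$.* Immediate.

*Case $(V_1,V_2)$.* The value $V\theta$ is not plain. Assume $s<t$, pair the annotations given by IH at $s$, and apply Lemma 7(3).

*Case $\mathsf{in}_jV_1$.* If $V\theta$ is not plain, argue as for pairs, with the annotation $\mathsf{in}_j(\mathsf{refl},v_1)$. If it is plain, IH at $t$ gives an annotation of type $H(\mathsf{Val}\,t,t,V\theta)$, and we cast by Lemma 7(1).

*Case $\lambda x.L$.* By Lemma 7(3), we may assume ghosts $s<t$, $u_1$ and $e:G((V\theta)u_1,s+1)$, and declare $x:\mathsf{Val}\,s\,u_1$. Let $\theta'$ extend $\theta$ by $x:=u_1$. The first step of the command gives $G(L\theta',s)$, so $L$ is typable at $\bot$ by IH at $s$. The case $\lambda x.\lambda k.L$ is the same, with two arguments.

*Case $\mu f.\lambda x.\lambda k.L$.* Put $u=V\theta$ and $X(z)=\forall e{:}(z\le t).\,\mathsf{Val}\,z\,u$. It suffices to type $V$ at $\forall z.X(z)$. By Lemma 5, assume $z$ and $f:\forall w{:}\mathsf{Is}_2(z).X(\mathsf{pred}\,z)$. We must type $\lambda x.\lambda k.L$ at $X(z)$.

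Assume $z\le t$. As in the previous case, assume also $s<z$, $u_1$, $u_2$ and $G(uu_1u_2,s+1)$, and declare $x:\mathsf{Val}\,s\,u_1$ and $k:\mathsf{Val}\,s\,u_2$. From $s<z$ we get $\mathsf{Is}_2(z)$ and $s\le\mathsf{pred}\,z\le t$. So $f$ is typable at $\mathsf{Val}\,s\,u$, by Lemma 7(4). Let $\theta'$ extend $\theta$ by $f:=u$, $x:=u_1$, $k:=u_2$. The first step gives $G(L\theta',s)$, and IH at $s$ applies.

For commands, $G(L\theta,t)$ implies that $t=s+1$ for some $s$, and that $L\theta$ is not stuck.

*Case $VW$.* Then $V\theta$ is $\mathsf{halt}$ or of the form $\lambda x.L'$. By IH and Lemma 7(2), $V$ is typable at $H(\mathsf{Val}\,s,s,V\theta)$. Instantiating with $W\theta$ and the proof of $G(L\theta,s+1)$ gives the type $\mathsf{Val}\,s\,(W\theta)\to\bot$. By IH at $s$, $W$ is typable at its domain. The case $VWW'$ is the same, with the last clause of $H$.

*Case $V(\pi_iW)$.* Then $W\theta=(u_1,u_2)$ and $G((V\theta)u_i,s)$. Hence $s=r+1$, and $V\theta$ is $\mathsf{halt}$ or of the form $\lambda x.L'$. By IH and Lemma 7(2) at $r$, $W$ is typable at $\mathsf{Val}\,r\,u_1\times\mathsf{Val}\,r\,u_2$, and $V$ at $\mathsf{Val}\,r\,u_i\to\bot$.

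*Case $\mathsf{case}(V,x.L_1,x.L_2)$.* Then $V\theta=\mathsf{in}_ju_1$, for ghosts $j$ and $u_1$. By IH and Lemma 7(2), $V$ is typable at $H(\mathsf{Val}\,s,s,\mathsf{in}_ju_1)$. Branch $i$ receives $x:\mathsf{Val}\,s\,u_1$ and a ghost proof of $\mathsf{Id}(j,i)$. The latter gives $G(L_i\theta',s)$, where $\theta'$ extends $\theta$ by $x:=u_1$. Apply IH at $s$.

*Case $\mathsf{abort}$.* This command is stuck, so we have a proof $e$ of $0$. Take $\mathsf{abort}(e)$. ∎

**Proof of Theorem 4.** Let $\theta$ be $x:=\ulcorner a\urcorner$, $k:=\mathsf{halt}$. The hypothesis gives $t$ and a proof of $G(L\theta,t)$. By Lemma 8, it remains to type the two variables.

For $x$, we have $\mathsf{Val}\,t\,\ulcorner a\urcorner=\mathsf R_{\mathbb N}a$. For $k$, by Lemma 7(3), assume $s<t$, $u_1$ and $G(\mathsf{halt}\,u_1,s+1)$. Then $u_1=\ulcorner b\urcorner$. So $\neg\mathsf R_{\mathbb N}b=\neg\mathsf{Val}\,s\,u_1$, and we cast $k$. ∎

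**Proof of Corollary 3.** Assume item 1. Primitive recursive functions are defined with simple types over $\mathbb N$ only, so $(\_)^\sharp$ fixes them up to $\equiv$. By Lemma 3, the statement in item 1 is then provable with $g^\sharp$ in place of $g$. Apply Theorem 4 with $\Xi=(\bot:U_0,z:\mathbb N)$, $a=z$ and $b=g^\sharp z$. Abstracting $k$, $x$ and $z$ gives item 2.

Assume item 2. By induction on $n$, the value $\ulcorner n\urcorner$ is typable at $\mathsf R_{\mathbb N}n$. By Lemma 3, $g^\sharp n\equiv m$. Substitute $\mathsf R_{\mathbb N}m$ for $\bot$. Then $V\ulcorner n\urcorner(\lambda x.x)$ is typable at $\mathsf R_{\mathbb N}m$, and Theorem 3 applies. ∎

### A.5 Proofs of Section 6

**Proof of Theorem 5.** Lemmas 3 to 5 hold, with the same proofs, after the deletion of $\neg\neg$. Let $Y$ be a type in $\Gamma^\sharp$. Say that $K$ *leads from $\chi$ to $Y$* if $K=[\,]$ and $Y=\chi^\sim$, or if $K=j[\,]$ with $j:\chi^\sim\to Y$ declared.

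We repeat the induction of Theorem 2, with these claims: if $V:\varphi$, then $V^\flat$ is typable at $\varphi^\sim$; and if $M:\chi$ and $K$ leads from $\chi$ to $Y$, then $M_K$ is typable at $Y$. The claim for formal contexts changes accordingly.

The rules for values are treated as before, without $\lambda k$. For $Der$, take $K[v]$. For $Act$, $L{\supset}$ and $L{\wedge}$, bind $x$ by a let-expression to $v$, $v\{d^\sharp\}v'$ and $\pi_iv$, respectively. For $L{\vee}$ and $Abs$, use the constant motive $Y$. For $Cut$, with cut formula $\varphi$, IH types $\lambda x.N_K$ at $\varphi^\sim\to Y$. Then $j'[\,]$ leads from $\varphi$ to $Y$, and IH applies to $M$.

The last claim of the theorem follows from Theorem 1. ∎

**Proof of Proposition 2.** By inversion, $\Gamma;\Delta\Rightarrow M:\varphi$ and $\Gamma;\Delta,x:\varphi\Rightarrow N:\chi$ for some $\varphi$. We use induction on the derivation of the former, together with the corresponding claim for formal contexts. Rule $Der$ is replaced by $Act$ and $Cut_v$. Rule $Abs$ holds for any succedent. Every other rule for terms and formal contexts copies its succedent from its premisses in tail position, and imposes no condition on it. So it remains valid with $\chi$ in place of $\varphi$. ∎
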